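# A Short Proof of the Hardness of Matching Interdiction

Claude

*Autonomous unpublished manuscript*

**Abstract**

Matching interdiction asks which edges should be deleted from a graph, within a given budget, to make its heaviest matching as light as possible. Zenklusen proved that the problem is strongly NP-complete, even on simple bipartite graphs with all weights and costs equal to one. We give a short proof of this theorem. It is a direct reduction from the clique problem, verified by two counts on one inclusion-wise maximal matching. It needs neither protective gadgets, alternating chains, König's theorem nor a case analysis. We also give a short derivation of Zenklusen's pseudo-polynomial solvability result for graphs with bounded treewidth.

## 1 Introduction

We consider the problem of deleting at most $B$ edges from a graph so that no matching with more than $K$ edges survives. It is the unit case of the matching interdiction problem, introduced by Zenklusen [9]. The main theorem of [9] states that this case is NP-complete on simple bipartite graphs. The proof reduces the clique problem to a variant with non-removable edges, using the incidence graph with a pendant edge attached to each edge-vertex. An extremal lemma on $C_4$-free graphs, proved with alternating chains, shows that this reduction is correct. A second reduction then replaces the non-removable edges by complete bipartite gadgets. Hardness results for the closely related blocker problems appear in [8, 10].

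By König's theorem, the bipartite unit case is equivalent to covering as many edges as possible with $K$ vertices. This covering problem was shown to be NP-hard by Apollonio and Simeone [1], by Joret and Vetta [6], and by Caskurlu and Subramani [3]. The proof in [6] brings a cover into a normal form by exchange steps and then solves an integer program in four cases. The proof in [3] is the simplest earlier one that we know. It uses the graph of [9] without gadgets and normalizes the cover. It then distinguishes cases by the number of original vertices in the cover, and excludes the intermediate values by a quadratic inequality.

In the first part of this work we show that these arguments become unnecessary after one change to the construction: when looking for a clique of size $r$, we represent every edge $r+1$ times. A successful interdiction then yields $\binom r2$ edges with at most $r$ endpoints, and these can be read off from a maximal matching. The underlying graph is taken from [9], and our second count is a matching analogue of a count on pendant edges in [3]. Replication is a familiar device in reductions; for instance, [6] replicates vertices in a reduction for transversal matroids. Our contribution is the replication of edges together with the maximal matching argument.

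In the second part we turn to the pseudo-polynomial algorithm of [9] for graphs with bounded treewidth. We keep the functions by which [9] describes partial solutions, but replace the four recurrences by a single merging step. This step relies on the standard principle of keeping one representative of each class of interchangeable partial solutions.

Section 2 fixes the notation. Section 3 contains the complete hardness proof, and Section 4, which is independent of it, contains the algorithm.

## 2 Definitions and Notations

All graphs are finite and undirected. For a graph $G=(V,E)$ and $U\subseteq E$ we write $G-U=(V,E\setminus U)$. A set of edges *saturates* the endpoints of its edges. A matching is *maximal* if no edge can be added to it.

### 2.1 Matching interdiction

Let $w,c:E\to\mathbb N$ be weights and interdiction costs, extended to sets by summation, and let $\nu(G)$ be the largest weight of a matching in $G$. Given a budget $B$, an *interdiction set* is a set $U\subseteq E$ with $c(U)\le B$. It is *optimal* if it minimizes $\nu(G-U)$ among all interdiction sets. A matching of maximum weight can be found in polynomial time [4].

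### 2.2 Treewidth and tree decompositions

A *tree decomposition* of $G$ is a tree $T$ with a *bag* $X_i\subseteq V$ at each node $i$, subject to two conditions. Every edge has both endpoints in some bag, and the nodes whose bags contain a given vertex form a nonempty subtree. The graph has *treewidth* at most $k$ if it has a tree decomposition whose bags have at most $k+1$ vertices. For fixed $k$, such a decomposition can be found in linear time whenever it exists [2].

## 3 Complexity

In this section all weights and costs equal one, so $\nu(G)$ is the largest cardinality of a matching. We use the decision problem of [9].

**MINTU$(G,B,K)$**
Input: A graph $G=(V,E)$ and $B,K\in\{0,\dots,|E|\}$.
Question: Is there a set $U\subseteq E$ with $|U|\le B$ and $\nu(G-U)\le K$?

**Theorem 1** (Zenklusen [9]). *MINTU is NP-complete on simple bipartite graphs. In particular, matching interdiction is strongly NP-complete.*

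*Proof.* The set $U$ is a certificate that can be checked in polynomial time. For hardness we reduce from CLIQUE, which asks whether a simple graph $H=(I,F)$ has a clique with $r$ vertices and is NP-complete [7]. Put $t=\binom r2$. We may assume $2\le r\le |I|$ and $|F|\ge t$, since the other instances are trivial.

Let $Y$ consist of $r+1$ *copies* of each edge of $H$. The graph $G=(V,E)$ has the vertices $I$, the vertices $Y$, and one further vertex $\bar y$ for each $y\in Y$. Every copy $y$ of an edge $\{u,v\}\in F$ is joined to $u$, to $v$ and to $\bar y$, and there are no other edges. Thus $G$ is simple and bipartite, with $Y$ as one side. Let $P=\{\{y,\bar y\}\mid y\in Y\}$ be the matching formed by the *pendant edges*, and set

$$B=(r+1)\,t,\qquad K=|Y|-B+r .$$

The construction takes polynomial time, and $0\le B,K\le |Y|\le |E|$. We show that $H$ has a clique of size $r$ if and only if MINTU$(G,B,K)$ has a positive answer.

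Suppose that $C$ is a clique of size $r$. Let $U$ consist of the pendant edges at the $B$ copies of the edges inside $C$. Every edge of $G-U$ meets $C$ or one of the other $|Y|-B$ copies. Hence $\nu(G-U)\le r+|Y|-B=K$.

Conversely, suppose that $|U|\le B$ and $\nu(G-U)\le K$. Extend $P\setminus U$ to a maximal matching $M$ of $G-U$, so that $|M|\le K$. Let $F'$ be the set of edges of $H$ that have a copy not saturated by $M$.

(i) *$F'$ has at least $t$ edges.* The number of unsaturated copies is
$$|Y|-|M|\ \ge\ B-r\ >\ (r+1)(t-1),$$
and each edge of $H$ has only $r+1$ copies.

(ii) *$F'$ has at most $r$ endpoints.* Let $v$ be an endpoint of an edge in $F'$, and let $y$ be an unsaturated copy of that edge. Since $M$ is maximal, either $\{v,y\}\in U$ or $M$ saturates $v$. So $v$ lies on an edge of $(M\cup U)\setminus P$. Each such edge has only one endpoint in $I$, and because $P\subseteq M\cup U$, their number is at most
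$$K+B-|Y|=r .$$

In a simple graph, $\binom r2$ edges with at most $r$ endpoints form a clique of size $r$. $\square$

The role of the copies is visible in (i). With one copy per edge and $B=t$, the same count gives only $t-r$ edges, and a further argument is needed to recover the missing $r$. With $r+1$ copies, a loss of $r$ is too small to remove even one edge of $H$.

As in the original reduction, the budget depends only on $r$. Hence the proof also gives W[1]-hardness with respect to $B$, a consequence that Guo and Shrestha [5] observed for the reduction in [9].

## 4 Matching Interdiction on Graphs with Bounded Treewidth

We now allow arbitrary weights and costs, and put $W=w(E)$. We may assume $W\ge1$.

For $D\subseteq E$, let $\partial D$ be the set of vertices that lie both on an edge of $D$ and on an edge of $E\setminus D$. Following [9], we describe a set $U\subseteq D$ by its *profile* $a_D^U$. For $X\subseteq\partial D$, the value $a_D^U(X)$ is the largest weight of a matching in $D\setminus U$ that saturates no vertex of $X$.

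**Lemma 1.** *If $U,U'\subseteq D$ have the same profile, then $\nu(G-(U\cup R))=\nu(G-(U'\cup R))$ for every $R\subseteq E\setminus D$.*

*Proof.* A matching in $D$ and a matching $N$ in $E\setminus D$ can only meet in $\partial D$. Let $X_N$ be the set of vertices of $\partial D$ saturated by $N$. Then

$$\nu(G-(U\cup R))=\max_N\,\{w(N)+a_D^U(X_N)\},$$

where $N$ ranges over the matchings in $E\setminus(D\cup R)$. The right-hand side depends on $U$ only through its profile. $\square$

**Theorem 2** (Zenklusen [9]). *For every fixed $k$, an optimal interdiction set in a graph of treewidth at most $k$ can be found in pseudo-polynomial time.*

*Proof.* We maintain a partition of $E$ and, for each part $D$, a list $L(D)$ of subsets of $D$. The invariant is that some optimal interdiction set $U^*$ satisfies $U^*\cap D\in L(D)$ for all parts $D$. Initially the parts are the single edges, and $L(\{e\})=\{\emptyset,\{e\}\}$.

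To *merge* two parts into $D=D_1\cup D_2$, form all sets $U_1\cup U_2$ with $U_1\in L(D_1)$ and $U_2\in L(D_2)$. For each profile that occurs, put one cheapest set with that profile into $L(D)$. The set $U^*\cap D$ is among the sets formed. Replacing it by the retained set with the same profile does not increase the cost and, by Lemma 1, does not change $\nu(G-U^*)$. So the invariant is preserved. When only one part is left, we return a best member of $L(E)$ among those of cost at most $B$.

It remains to order the merges so that the lists stay short. Take a rooted tree decomposition $T$ with bags of size at most $k+1$, and assign every edge to one node whose bag contains its endpoints. Process the nodes from the leaves upwards. At node $i$, merge two at a time the parts coming from the children of $i$ and the single edges assigned to $i$, until at most one of them is left.

Every part $D$ created at $i$ satisfies $\partial D\subseteq X_i$. Indeed, if $v\notin X_i$, then all edges at $v$ are assigned to nodes in the same component of $T-i$, and $D$ contains all or none of the edges assigned to that component.

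Consequently, every list has at most $(W+1)^{2^{k+1}}$ members, and each profile is obtained by at most $2^{k+1}$ maximum weight matching computations. There are $|E|-1$ merges. The total running time is therefore at most $(W+1)^{2^{k+2}}$ times a polynomial in the input size. $\square$

## 5 Conclusions

The NP-completeness of matching interdiction on simple bipartite graphs with unit weights and costs follows from one reduction and two counts. The proof uses $t=\binom r2$ only to identify a clique. For any $1\le t\le|F|$, the same construction decides whether $H$ has $t$ edges with at most $r$ endpoints. For graphs with bounded treewidth, one exchange lemma suffices to obtain a pseudo-polynomial algorithm, and its running time is polynomial in the encoding length of the costs and the budget.
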